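# A short proof of the Agapov–Potashnikov–Shubin theorem on rational integrals of magnetic geodesic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agapov, Potashnikov and Shubin showed that every nondegenerate solution of $\rho(\rho+1)Z_{\rho\rho}+\rho Z_\rho+Z_{\psi\psi}=0$ produces a magnetic geodesic flow with a fractional-linear integral on one energy level. We give a short, self-contained proof. The numerator and denominator are the real and imaginary parts of one complex function. Its argument is conserved because a vector $\langle k,u\rangle v-\langle v,u\rangle k$ is always orthogonal to $u$. We also prove their theorem on quadratic integrals without the generalized hodograph method, and find a second quadratic integral.

## 1. The theorem

Consider a Riemannian surface with kinetic energy $H$ and magnetic field $\omega=\Omega\,dx\wedge dy$. The magnetic geodesic flow is

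$$
\dot x=H_{p_1},\quad \dot y=H_{p_2},\quad \dot p_1=-H_x+\Omega\dot y,\quad \dot p_2=-H_y-\Omega\dot x .
$$

This is the Hamiltonian flow of $H$ for the form $dp_1\wedge dx+dp_2\wedge dy+\omega$, so it does not depend on the coordinates. All functions below are smooth.

Let $Z(\rho,\psi)$ be a real solution of

$$
\rho(\rho+1)Z_{\rho\rho}+\rho Z_\rho+Z_{\psi\psi}=0, \tag{1}
$$

and abbreviate

$$
E=\rho Z_{\rho\psi}-Z_\psi,\qquad L=Z_{\psi\psi}+\rho Z_\rho,\qquad D=\rho(\rho+1)Z_{\rho\rho}^2+E^2/\rho^2 .
$$

The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 3]). *Suppose that (1) holds and $D\neq0$ on a domain contained in $\{-1<\rho<0\}\cup\{\rho>0\}$. Let $C>0$ and $\gamma\ne0$. Then the geodesic flow of the metric*

$$
ds^2=\frac{\gamma^2(\rho+1)}{C\rho^4}\Big((\rho^4Z_{\rho\rho}^2+E^2)\,d\rho^2-2\rho^2Z_{\rho\rho}E\,d\rho\,d\psi+\rho^2\big(\rho^2(\rho+1)^2Z_{\rho\rho}^2+E^2\big)\,d\psi^2\Big)
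$$

*in the magnetic field $\omega=\frac\gamma2Z_{\rho\rho}\,d\rho\wedge d\psi$ has, on the level $\{H=C/2\}$, the first integral*

$$
F=\frac NM=\frac{a_0p_\rho+a_1p_\psi+\gamma D\sin\frac\psi2}{b_0p_\rho+b_1p_\psi+\gamma D\cos\frac\psi2},
$$

*where*

$$
\begin{aligned}
a_0&=L\cos\tfrac\psi2+E\sin\tfrac\psi2, & a_1&=-\rho Z_{\rho\rho}\sin\tfrac\psi2-\tfrac E\rho\cos\tfrac\psi2,\\
b_0&=E\cos\tfrac\psi2-L\sin\tfrac\psi2, & b_1&=-\rho Z_{\rho\rho}\cos\tfrac\psi2+\tfrac E\rho\sin\tfrac\psi2 .
\end{aligned}
$$

### Previous work

The only earlier proof I know is that of [1]. Numbering and comparisons refer to its arXiv version. That proof has four stages.

1. A fractional-linear ansatz is substituted into the equation for first integrals. Equating Fourier coefficients to zero and normalizing gives three nonlinear equations.
2. Eliminating the magnetic field gives a quasilinear system of two equations.
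3. A potential and a Legendre transformation lead to (1). A separate result, [1, Theorem 2], justifies the passage back.
4. The metric, field and integral are transformed to the coordinates $(\rho,\psi)$.

The expansions in stages 1, 3 and 4 are largely left to the reader.

Agapov and Solov'ev [2] later constructed rational integrals for natural systems in a magnetic field. Agafonov and Alves [3] and Kruglikov [4] studied fractional-linear integrals without a magnetic field.

### What is new

Our proof rests on one observation. The energy constraint can be written as $\langle p_+,p_-\rangle=\gamma^2\rho$ for two shifts $p_\pm$ of the momentum. In this form it turns the conservation of $F$ into the orthogonality mentioned in the abstract.

The resulting three-line calculation (Step 3 below) replaces the ansatz, the Fourier expansion and the elimination. The rest of the proof rewrites the formulas of the theorem in conformal coordinates. It uses only the inverse function theorem, and it treats both signs of $\rho$ at once.

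Two ingredients are not new. The conformal coordinates are those of [1, (5.16)]. Proving that a quotient is conserved by finding a common cofactor for its numerator and denominator goes back to Darboux; see [4, 5].

We also prove the other two theorems of [1]. Theorem 2 is a by-product (Section 3). Theorem 1, on quadratic integrals, is proved in a stronger form in Section 4.

## 2. Proof of Theorem A

Identify $\mathbb R^2$ with $\mathbb C$, and write

$$
z=x+iy,\qquad p=p_1+ip_2,\qquad \nabla h=h_x+ih_y,\qquad \langle u,v\rangle=\operatorname{Re}(u\bar v).
$$

For a metric $\Lambda|dz|^2$ we have $H=|p|^2/(2\Lambda)$. Let a prime denote $\Lambda\,d/dt$. On $\{H=C/2\}$ the equations of motion become

$$
z'=p,\qquad 2p'=C\nabla\Lambda-2i\Omega p,\qquad |p|^2=C\Lambda. \tag{2}
$$

**Step 1. Coordinates.** Put

$$
n=ie^{-i\psi},\qquad a=Z_{\rho\rho},\qquad b=(Z_\psi/\rho)_\rho,\qquad J=(\rho+1)a^2+\rho b^2 .
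$$

Then $E=\rho^2b$ and $D=\rho J$, and (1) says that $L=-\rho(\rho+1)a$. Define

$$
z=(Z_\psi/\rho+iZ_\rho)\,n. \tag{3}
$$

Since $n_\psi=-in$,

$$
z_\rho=(b+ia)\,n,\qquad z_\psi=\frac{L+iE}{\rho}\,n=\big(-(\rho+1)a+i\rho b\big)\,n. \tag{4}
$$

The Jacobian $\operatorname{Im}(\overline{z_\rho}\,z_\psi)$ equals $J\ne0$, so $x,y$ are local coordinates. The assertion of the theorem is local, so we may work in them. Inverting the Jacobian matrix gives

$$
J\nabla\rho=-iz_\psi=\big(\rho b+i(\rho+1)a\big)n,\qquad J\nabla\psi=iz_\rho=(-a+ib)\,n. \tag{5}
$$

Write $k=\nabla\psi$. By (5), $\langle k,n\rangle=-a/J$ and

$$
i\nabla\rho=\rho k+\langle k,n\rangle n. \tag{6}
$$

**Step 2. The data in these coordinates.** By (4),

$$
|dz|^2=(a^2+b^2)\,d\rho^2-2ab\,d\rho\,d\psi+\big((\rho+1)^2a^2+\rho^2b^2\big)\,d\psi^2 .
$$

Also $dx\wedge dy=J\,d\rho\wedge d\psi$. Hence $ds^2=\Lambda|dz|^2$ and $\omega=\Omega\,dx\wedge dy$, with

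$$
C\Lambda=\gamma^2(\rho+1),\qquad 2\Omega=\gamma a/J=-\langle k,\gamma n\rangle. \tag{7}
$$

By (5), the coefficients of $F$ satisfy

$$
\begin{aligned}
a_0+ib_0&=(L+iE)\,e^{-i\psi/2}=De^{i\psi/2}\,\nabla\rho,\\
a_1+ib_1&=-\rho(b+ia)\,e^{-i\psi/2}=De^{i\psi/2}\,\nabla\psi .
\end{aligned}
$$

Momenta transform by $p=p_\rho\nabla\rho+p_\psi\nabla\psi$, and $\sin\frac\psi2+i\cos\frac\psi2=e^{i\psi/2}n$. Therefore

$$
N+iM=DW,\qquad\text{where}\quad W=e^{i\psi/2}(p+\gamma n).
$$

Since $D$ is real and nonzero, $F=\operatorname{Re}W/\operatorname{Im}W$.

**Step 3. The argument of $W$ is conserved.** Put $p_\pm=p\pm\gamma n$. On the energy level,

$$
\langle p_-,p_+\rangle=|p|^2-\gamma^2=\gamma^2\rho .
$$

In particular $p_+\neq0$, so $W\ne0$. By (2), (7) and (6),

$$
2p'=\gamma^2\nabla\rho+i\langle k,\gamma n\rangle p=i\big[\langle k,\gamma n\rangle\,p_--\langle p_-,p_+\rangle\,k\big].
$$

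Since $n'=-i\psi'n$ and $\psi'=\langle k,p\rangle$, it follows that

$$
2e^{-i\psi/2}\,W'=2p'+i\psi'p_-=i\big[\langle k,p_+\rangle\,p_--\langle p_-,p_+\rangle\,k\big].
$$

The last bracket is orthogonal to $p_+$, so $i$ times it is a real multiple of $p_+=e^{-i\psi/2}W$. Thus $W'/W$ is real. Hence $\arg W$ is constant along trajectories, and so is $F=\cot\arg W$. ∎

## 3. Complements

**Poles and independence.** Since $W\ne0$, the integral $F=[N:M]$ is a smooth map from the whole energy level to $\mathbb{RP}^1$. Over a fixed point of the surface, $W$ runs through a circle that misses the origin. Its argument has at most two critical points on that circle. So $F$ is independent of $H$ almost everywhere on the level.

**Theorem 2 of [1].** Let $Z$ solve (1), and let $\rho(x,y)$ and $\psi(x,y)$ satisfy

$$
Z_\rho=-x\cos\psi+y\sin\psi,\qquad Z_\psi=\rho\,(x\sin\psi+y\cos\psi),
$$

with $\rho\neq0$ and $D\ne0$. The theorem asserts that

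$$
(\rho\sin\psi)_x+(\rho\cos\psi)_y=0,\qquad \big((\rho+1)\sin\psi\big)_y-\big((\rho+1)\cos\psi\big)_x=0 .
$$

*Proof.* The hypothesis is (3), and Step 1 did not use $\rho>-1$, so (5) holds. It gives $\operatorname{div}n=-\langle k,in\rangle=-b/J$ and $\operatorname{div}(in)=\langle k,n\rangle=-a/J$. The two left-hand sides are therefore

$$
\operatorname{div}(\rho n)=\frac{\rho b-\rho b}J=0,\qquad \operatorname{div}\big((\rho+1)in\big)=\frac{(\rho+1)a-(\rho+1)a}J=0. \qquad∎
$$

## 4. Quadratic integrals

This section is independent of the proof of Theorem A, apart from the equations of motion (2).

Bialy and Mironov [6] reduced the existence of a quadratic integral on $\{H=\frac12\}$ to the system

$$
\begin{aligned}
f_x+g_y&=0, & (\Lambda f)_x-(\Lambda g)_y&=0,\\
(2\Lambda+u_0)_x&=-2g\Omega, & (2\Lambda-u_0)_y&=2f\Omega,
\end{aligned}\tag{8}
$$

where $\Omega=\frac14(g_x-f_y)$. This is [1, (4.1)]. With $w=f+ig$ and $\partial_z=\frac12(\partial_x-i\partial_y)$, it reads

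$$
w_z=2i\Omega,\qquad \operatorname{Re}\,(\Lambda w)_{\bar z}=0,\qquad 2\Lambda_{\bar z}+(u_0)_z=i\Omega w. \tag{9}
$$

The integral is $Q=2\operatorname{Re}(p^2+wp)+u_0$. Indeed, (2) with $C=1$ gives

$$
Q'=2\operatorname{Re}\Big[(w_z-2i\Omega)p^2+\big(2\Lambda_{\bar z}+(u_0)_z-i\Omega w\big)p+(\Lambda w)_{\bar z}\Big]=0 .
$$

Theorem 1 of [1] concerns the functions defined by

$$
\begin{aligned}
2y/\zeta&=f(f^2+g^2)-\tfrac{13}2Af^2+3Bfg-\tfrac32Ag^2+12A^2f-4ABg+\kappa_1,\\
-2x/\zeta&=g(f^2+g^2)+\tfrac32Bf^2-3Afg+\tfrac{13}2Bg^2-4ABf+12B^2g+\kappa_2,\\
\Lambda&=-\tfrac12(f^2+g^2)+2Af-2Bg,\qquad u_0=2Af+2Bg+\kappa_0 .
\end{aligned}\tag{10}
$$

Here $\zeta\neq0$, $A$, $B$ and the $\kappa_j$ are real constants. These are equations (4.2)–(4.4) of [1], with $A=4\alpha/\zeta$, $B=4\beta/\zeta$ and the additive constants renamed.

**Theorem B.**

1. *For all values of the constants, (10) has smooth local solutions. Every smooth solution satisfies (8).*
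2. *If $(A,B)\ne(0,0)$, then near the point $z_0$ defined below there is a solution with $\Lambda>0$, $\Omega\ne0$ and positive Gaussian curvature.*
3. *Near $z_0$, the flow of this solution has two quadratic integrals on $\{H=\frac12\}$ that are functionally independent on that level.*

Parts 1 and 2 contain [1, Theorem 1], which asserts $\Lambda>0$, $\Omega\neq0$ and nonzero curvature for suitable constants. Part 3 is not in [1].

In [1], the formulas (10) are obtained by Tsarev's generalized hodograph method [7]. This requires a commuting flow given by two $4\times4$ matrices of cubic polynomials, which are not printed, and the details of the proof of the theorem are omitted. We take the formulas from [1] and verify them by completing the square in $\Lambda$.

*Proof.* Put $c=A-iB$, $v=w-2c$ and

$$
T(v)=|v|^2v-\tfrac12\bar c\,\bar v^2-2|c|^2v .
$$

Expanding in $w$ gives

$$
T(v)+4c^2\bar c+2\bar c^3=|w|^2w-2\bar cw^2-4c|w|^2-\tfrac12\bar c\,\bar w^2+6|c|^2w+(4c^2+2\bar c^2)\bar w .
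$$

The real and imaginary parts of the right-hand side are the two cubics in (10), without $\kappa_1$ and $\kappa_2$. So (10) becomes

$$
z=z_0+\tfrac{i\zeta}2T(v),\qquad \Lambda=2|c|^2-\tfrac12|v|^2,\qquad u_0=cv+\bar c\bar v+\text{const}, \tag{11}
$$

where $z_0=\frac{i\zeta}2(\kappa_1+i\kappa_2+4c^2\bar c+2\bar c^3)$.

*Part 1.* We have $dT=R\,dv+S\,d\bar v$, where

$$
R=2|v|^2-2|c|^2\in\mathbb R,\qquad S=v^2-\bar c\bar v .
$$

The Jacobian $R^2-|S|^2=3|v|^4+O(|v|^3)$ is nonzero for large $|v|$. So local solutions exist by the inverse function theorem.

For any smooth solution, differentiating (11) shows that this Jacobian is nonzero and that

$$
v_z=i\mu R,\qquad v_{\bar z}=i\mu S,\qquad \mu=-\frac2{\zeta(R^2-|S|^2)}\in\mathbb R .
$$

This gives the first equation of (9), with $\Omega=\mu R/2$. Next,

$$
2\Lambda_{\bar z}=i\mu(Rv-S\bar v),\qquad (u_0)_z=i\mu(cR-\bar c\bar S).
$$

Since $S\bar v+\bar c\bar S=Rv/2$, their sum is $i\mu R(v/2+c)=i\Omega w$. This is the third equation. Finally,

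$$
\begin{aligned}
2(\Lambda w)_{\bar z}&=i\mu\big[(v+2c)(Rv-S\bar v)+(4|c|^2-|v|^2)S\big]\\
&=2i\mu\big[|c|^2(v^2+\bar v^2)+(|v|^2-2|c|^2)(cv+\bar c\bar v)\big]
\end{aligned}
$$

is purely imaginary. This is the second equation.

*Part 2.* Let $c\neq0$. At $v=0$ we have $R=-2|c|^2\ne0$ and $S=0$. So $v\mapsto z$ maps a small disc centred at $0$ diffeomorphically onto a neighbourhood of $z_0$.

At $z_0$ we have $\Lambda=2|c|^2>0$ and $\Omega=\mu R/2\ne0$. By (11), $\Lambda$ has a nondegenerate maximum there, so the curvature $-\Delta(\log\Lambda)/(2\Lambda)$ is positive. All three properties persist nearby.

*Part 3.* Up to an additive constant, $Q=2\operatorname{Re}G$, where

$$
G=p^2+vp+\bar c\,(2\bar p+\bar v).
$$

Let $\tau=e^{2\pi i/3}$. Since $T(\tau v)=\tau T(v)$, rotation through $2\pi/3$ about $z_0$ acts by $(v,p)\mapsto(\tau v,\tau p)$. It preserves $\Lambda$, $R$ and $|S|$, and hence $\Omega$. It therefore maps trajectories on the energy level to trajectories on that level.

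The rotation multiplies $G$ by $\tau^2$. So $\operatorname{Re}(\tau^2G)$ is an integral along with $\operatorname{Re}G$, and therefore so is $\operatorname{Im}G$.

At $z_0$ we have $d\Lambda=0$, so variations of $v$ with $p$ fixed are tangent to the energy level. On these variations $dG=p\,dv+\bar c\,d\bar v$. This real-linear map has determinant $|p|^2-|c|^2=|c|^2\ne0$. Hence $\operatorname{Re}G$ and $\operatorname{Im}G$ are independent on the level at every point over $z_0$, and by compactness of the fibre, over a neighbourhood of $z_0$. ∎

## References

[1] S. Agapov, A. Potashnikov, V. Shubin, *Integrable magnetic geodesic flows on 2-surfaces*, Nonlinearity **36** (2023), 2128–2147; arXiv version, May 2022.

[2] S. V. Agapov, D. V. Solov'ev, *Rational integrals of natural systems in a magnetic field*, Siberian Math. J. **66** (2025), 609–617.

[3] S. I. Agafonov, T. G. P. Alves, *Fractional-linear integrals of geodesic flows on surfaces and Nakai's geodesic 4-webs*, Adv. Geom. **24** (2024); arXiv:2306.17540.

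[4] B. Kruglikov, *On fractional-linear integrals of geodesics on surfaces*, arXiv:2412.04907.

[5] A. J. Maciejewski, M. Przybylska, *Darboux polynomials and first integrals of natural polynomial Hamiltonian systems*, Phys. Lett. A **326** (2004), 219.

[6] M. Bialy, A. E. Mironov, *New semi-Hamiltonian hierarchy related to integrable magnetic flows on surfaces*, Cent. Eur. J. Math. **10** (2012), 1596–1604; arXiv:1112.1232.

[7] S. P. Tsarev, *The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method*, Math. USSR-Izv. **37** (1991), 397–419.
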